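\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\te}{\theta}
\newcommand{\ep}{\epsilon}
\newcommand{\Lam}{\Lambda}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\sD}{\mathsf D}
\newcommand{\jx}{\langle\xi\rangle}

\begin{document}
\title[The tropical climate model with large data]{Sobolev stability and temporal decay for the\\ tropical climate model with large finite-energy data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the two-dimensional tropical climate model with viscous velocity modes and a non-diffusive temperature. For every $s\ge0$ and initial data of arbitrary size in $H^s(\R^2)$, we prove that there is exactly one finite-energy solution. It is bounded and stable in $H^s$ uniformly in time, and its $\dot H^s$ norm is $o(t^{-s/2})$. This removes both the smallness assumption and the restriction $s\ge1$ from a recent theorem of In, Kim and Kim. For $s>0$ the bound is linear in the initial $H^s$ norm, with a constant controlled by the $H^\sigma$ norm for any $\sigma>0$. We show that $\sigma=0$ is not allowed, even when the energy is small.
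\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Introduction}
The tropical climate model of Frierson--Majda--Pauluis \cite{FMP} couples a barotropic velocity $u$, a first baroclinic velocity $v$ and a temperature $\te$. With viscosity in both velocities and no thermal diffusion, it takes the following form on $\R^2$:
\begin{equation}\label{TCM}
\begin{cases}
u_t+(u\cdot\nabla)u+\nabla p-\Delta u=-\dv(v\otimes v),\\
v_t+(u\cdot\nabla)v+(v\cdot\nabla)u-\Delta v=\nabla\te,\\
\te_t+u\cdot\nabla\te=\dv v,\\
\dv u=0.
\end{cases}
\end{equation}
We abbreviate $U=(u,v,\te)$ and $z=(u,v)$.

Global strong solutions for large $H^1$ data were constructed by Li--Titi \cite{LT}, who proved uniqueness when $\te_0$ is bounded. Liu--Zhao \cite{LZ} dispensed with that condition, and Dong--Wu--Ye \cite{DWY} treated $H^s$ data with $s>2$. The higher-order bounds of the large-data theory depend on the length of the time interval. For rougher velocities, Yuan--Zhang \cite{YuZ} obtained unique local solutions when $z_0\in B^0_{2,1}$ and $\te_0\in B^1_{2,1}$.

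Bounds independent of time have been proved under smallness conditions. Li--Zhai--Yin \cite{LZY} worked with small data in Besov spaces. Ye--Zhu \cite{YeZ} took $s>1$ and $(v_0,\te_0)$ small in $H^s$. The closest work to ours is that of In--Kim--Kim \cite{IKK}. For $s\ge1$ and $\|U_0\|_{H^1}$ below a small absolute constant, they prove a uniform $H^s$ bound and the decay $\|U(t)\|_{\dot H^s}=o(t^{-s/2})$. They also show that this rate cannot be improved.

Here we obtain these conclusions for all data and all $s\ge0$.

\subsection{Main theorem}
Let $\mathbb P$ be the Leray projection. We write \eqref{TCM} as $U_t=\cA U+F(U)$, where $\cA U=(\Delta u,\Delta v+\nabla\te,\dv v)$ and $F=(F_u,F_v,F_\te)$ is given by
\[
F_u=-\mathbb P\dv(u\otimes u+v\otimes v),\qquad F_v=-(u\cdot\nabla)v-(v\cdot\nabla)u,\qquad F_\te=-\dv(u\te).
\]
A \emph{finite-energy solution} is a weakly continuous map $U:[0,\infty)\to L^2$, with $\dv u=0$ and $\nabla z\in L^2(0,T;L^2)$ for all $T$, that satisfies this equation in distributions. No energy inequality is assumed. With $\Lam=(-\Delta)^{1/2}$ and $J=(1-\Delta)^{1/2}$, the dissipation of order $s$ is
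\[
\cD_s(t):=\|\Lam^{s+1}z(t)\|_{L^2}^2+\|\Lam^{s+1}J^{-1}\te(t)\|_{L^2}^2 .
\]

\begin{theorem}\label{T1}
Let $s\ge0$ and $U_0\in H^s(\R^2)$ with $\dv u_0=0$. If $s>0$, fix any $0<\sigma\le\min\{s,1\}$; if $s=0$, put $\sigma=0$. Let $M\ge\|U_0\|_{H^\sigma}$.
\begin{enumerate}[label=(\roman*)]
\item There is exactly one finite-energy solution with $U(0)=U_0$. It belongs to $C([0,\infty);H^s)$, and
\begin{equation}\label{bound}
\sup_{t\ge0}\|U(t)\|_{H^s}^2+\int_0^\infty\big(\|\nabla z\|_{H^s}^2+\|\nabla\te\|_{H^{s-1}}^2\big)\,dt\le C\|U_0\|_{H^s}^2 .
\end{equation}
\item We have $\|U(t)\|_{L^2}\to0$ as $t\to\infty$, and for all $t>0$
\begin{equation}\label{decay}
\|\Lam^sU(t)\|_{L^2}^2+\int_t^\infty\cD_s\,d\tau\le Ct^{-s}\|U(t/2)\|_{L^2}^2+Ce^{-ct}\|\Lam^sU_0\|_{L^2}^2 .
\end{equation}
In particular, the left side is $o(t^{-s})$ and is at most $C(1+t)^{-s}\|U_0\|_{H^s}^2$.
\item If $U_0^n\to U_0$ in $H^s$ and $\dv u_0^n=0$, the corresponding solutions satisfy
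$\sup_{t\ge0}\|U^n(t)-U(t)\|_{H^s}\to0$.
\end{enumerate}
The constants $C,c>0$ depend only on $s$, $\sigma$ and $M$.
\end{theorem}

\begin{remark}
The case $s\ge1$, $\sigma=M=1$ contains \cite[Theorem 1]{IKK}. The function $\mathcal M_s(t)$ there can be taken to be the supremum over $[t,\infty)$ of the weighted norm that it bounds. We make no attempt to optimize the dependence of the constants on $M$.
\end{remark}

When $s>0$, one may ask whether the constant in \eqref{bound} is controlled by the energy alone. It is not.

\begin{theorem}[Sharpness of the condition $\sigma>0$]\label{T2}
For all $s,\ep,K>0$ there is $U_0\in\bigcap_mH^m(\R^2)$, with $\dv u_0=0$ and $\|U_0\|_{L^2}\le\ep$, whose solution satisfies
\[
\sup_{0\le t\le1}\|\te(t)\|_{H^s}>K\|U_0\|_{H^s}.
\]
\end{theorem}

Estimate \eqref{decay} reduces every decay question to one in $L^2$. The following is an application. Here $P_\rho$ denotes the Fourier projection onto $\{|\xi|\le\rho\}$.

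\begin{corollary}\label{C1}
In Theorem~\ref{T1}, suppose that $\|P_\rho U_0\|_{L^2}=O(\rho^\alpha)$ as $\rho\to0$, where $0<\alpha\le1$. Then
$\|\Lam^sU(t)\|_{L^2}=O(t^{-(s+\alpha)/2})$ as $t\to\infty$.
This applies with $\alpha=2/q-1$ if $U_0\in L^q$ and $1\le q<2$.
\end{corollary}

\begin{remark}
All these rates are optimal. For smooth radial $\te_0$ and $z_0=0$, it is shown in \cite[Section 4]{IKK} that $u\equiv0$ and $|\hat U(t,\xi)|\ge e^{-t|\xi|^2}|\hat\te_0(\xi)|$. The choice $\hat\te_0=|\xi|^{\alpha-1}\mathbf 1_{|\xi|\le1}$ therefore attains the rate in Corollary~\ref{C1}. The example of \cite[Theorem 2]{IKK}, whose lower bound is valid for every $s\ge0$, shows that no vanishing factor can be added to the rate $o(t^{-s/2})$.
\end{remark}

We outline the proof and the origin of its tools. As in \cite{YeZ,IKK}, dissipation for $\te$ comes from a cross term between $v$ and $\nabla\te$. We give it Kawashima's frequency weight \cite{Ka}, so that it is controlled by the energy. This yields $\cD_0\in L^1(0,\infty)$ without any smallness.

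The main obstacle is the stretching of $\te$ by $\nabla u$. Put
\begin{equation}\label{aGW}
a=\int_{\R^2}|\hat z|\,d\xi,\qquad G=\int_{|\xi|>1}|\xi||\hat u|\,d\xi,\qquad W=\int_{|\xi|>1}|\xi|^{-1}|\hat u|\,d\xi .
\end{equation}
Here $W$ is the high-frequency part of the norm used by Lei--Lin \cite{LL}, and it satisfies $W'+G\lesssim a^2$. A modified $\dot H^\sigma$ energy $X$ grows at a rate of at most $C(a^2+\cD_0+G)$. Hence $G$ drops out of the evolution of
\[
\Psi=\log(e+X)+CW .
\]
An inequality of Brezis--Gallou\"et type \cite{BG} then bounds $a^2$ by $\Psi$ times a function that is integrable on $(0,\infty)$, up to a term absorbed by the dissipation. Li--Titi also use a logarithmic Gr\"onwall argument; the point here is that its coefficient is integrable on the whole half-line. Our bound for the low-frequency part of $a$ is modelled on the $L^2_tL^\infty_x$ estimate for planar Navier--Stokes flows in \cite{CG}.

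For uniqueness we combine the pseudo-baroclinic velocity of \cite{LT} and an $H^{-1}$ estimate for the temperature \cite{LT,LLT} with Yudovich's method \cite{Yu}. Uniqueness in the energy class is known for the viscous Boussinesq system \cite{DP,He}, where the forcing is one derivative smoother than $\nabla\te$. The time averaging used for decay is a variant of the minimum-selection argument of \cite{IKK}, combined with Fourier splitting \cite{Sc}. Theorem~\ref{T2} adapts the idea of Bourgain--Li \cite{BL} of inserting oscillations where a flow has large deformation.

\subsection{Outline of the paper}
Section~\ref{S2} treats $s=0$. Section~\ref{S3} treats $s>0$ and contains the proofs of Theorem~\ref{T1} and Corollary~\ref{C1}. Theorem~\ref{T2} is proved in Section~\ref{S4}. The energy equality is verified in Appendix~\ref{app}.

\section{The energy space: $s=0$}\label{S2}
Our conventions are as follows.
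\begin{itemize}
\item $\|\cdot\|_p$ is the norm of $L^p(\R^2)$, and $\hat f$ is the unitary Fourier transform. In convolution integrals, $\zeta:=\xi-\eta$.
\item $\jx=(1+|\xi|^2)^{1/2}$, $\omega(\xi)=|\xi|/\jx$ and $F_z=(F_u,F_v)$.
\item $\sD(t,\xi)=|\xi|^2|\hat z|^2+\omega^2|\hat\te|^2$, so that $\cD_s=\int|\xi|^{2s}\sD\,d\xi$.
\item $h(t)=\cD_0(t)^{1/2}$ and $\ell(t)=\int_{|\xi|\le1}|\hat z(t,\xi)|\,d\xi$.
\end{itemize}
We freely use the inequalities $\|f\|_4^2\lesssim\|f\|_2\|\nabla f\|_2$ and $\|f\|_p\le C\sqrt p\,\|f\|_{H^1}$ for $2\le p<\infty$.

A \emph{truncated solution} is a solution of
\[
U_t=\cA U+P_nF(U),\qquad U(0)=P_nU_0 .
\]
This is an ordinary differential equation in the space of real $L^2$ fields with $P_nU=U$ and $\dv u=0$. Since $\int F(U)\cdot U\,dx=0$, truncated solutions are global and satisfy
\begin{equation}\label{energy}
\|U(t)\|_2^2+2\int_r^t\|\nabla z\|_2^2\,d\tau=\|U(r)\|_2^2,\qquad 0\le r\le t.
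\end{equation}
By Appendix~\ref{app}, every finite-energy solution also satisfies \eqref{energy} and lies in $C([0,\infty);L^2)$. No constant below depends on $n$.

\begin{proposition}\label{P1}
Theorem~\ref{T1} holds for $s=0$. Moreover, if $\|U_0\|_2\le E$, then
\begin{equation}\label{tail0}
\int_r^\infty h^2\,dt\le C(1+E^2)\|U(r)\|_2^2\qquad\text{for all }r\ge0 .
\end{equation}
\end{proposition}

\subsection{The cross term}
Since $\xi\cdot\hat u(\zeta)=\eta\cdot\hat u(\zeta)$, the nonlinear terms obey
\begin{equation}\label{F}
\begin{gathered}
|\hat F_z(\xi)|\lesssim\int|\hat z(\zeta)||\eta||\hat z(\eta)|\,d\eta,\qquad |\hat F_u|\lesssim|\xi|\,(|\hat z|*|\hat z|),\\
|\hat F_\te(\xi)|\lesssim\int\min\{|\xi|,|\eta|\}\,|\hat u(\zeta)||\hat\te(\eta)|\,d\eta .
\end{gathered}
\end{equation}
In particular $|\hat F|\lesssim|\hat z|*\sD^{1/2}$ on $\{|\xi|\le1\}$. The part of $\hat z$ in $\{|\xi|>1\}$ has $L^2$ norm at most $h$, so Young's inequality gives
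\begin{equation}\label{Flow}
\|P_1F\|_2\lesssim(\ell+h)h,\qquad \sup_{|\xi|\le1}|\hat F|\lesssim\|U\|_2\,h .
\end{equation}

\begin{lemma}\label{L1}
Let $Q:=|\hat U|^2-\jx^{-2}\re(\hat v\cdot\overline{i\xi\hat\te})$. Then $\frac34|\hat U|^2\le Q\le\frac54|\hat U|^2$, and every truncated solution satisfies
\begin{equation}\label{Q}
\partial_tQ+\tfrac12\sD\le2\re(\hat F\cdot\overline{\hat U})-\jx^{-2}\re\big(\hat F_v\cdot\overline{i\xi\hat\te}+\hat v\cdot\overline{i\xi\hat F_\te}\big).
\end{equation}
For truncated and for finite-energy solutions, and for $|\xi|\le1$ and $r\le t$,
\begin{equation}\label{Duh}
|\hat U(t,\xi)|\le2e^{-(t-r)|\xi|^2/10}|\hat U(r,\xi)|+2\int_r^te^{-(t-\tau)|\xi|^2/10}|\hat F(\tau,\xi)|\,d\tau .
\end{equation}
\end{lemma}

\begin{proof}
The equivalence follows from $|\xi|\jx^{-2}\le\frac12$. The linear terms contribute
\[
-2|\xi|^2|\hat z|^2-\omega^2|\hat\te|^2+\omega^2\re(\hat v\cdot\overline{i\xi\hat\te})+\jx^{-2}|\xi\cdot\hat v|^2
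\]
to $\partial_tQ$. The last two terms are at most $\frac12\omega^2|\hat\te|^2+(\frac12\omega^2+\jx^{-2})|\xi|^2|\hat v|^2$, and $\omega^2+\jx^{-2}=1$. This proves \eqref{Q}. For the linear system it gives $\partial_tQ\le-\frac25\omega^2Q$, so the symbol of $e^{t\cA}$ has norm at most $2e^{-t\omega^2/5}$. Duhamel's formula yields \eqref{Duh}.
\end{proof}

We shall also need the inequality
\begin{equation}\label{Schur}
\int_0^\infty\Big(\int e^{-ct|\xi|^2}|f|\,d\xi\Big)^2dt=\frac1c\iint\frac{|f(\xi)||f(\eta)|}{|\xi|^2+|\eta|^2}\,d\xi\,d\eta\le\frac{\pi^2}c\|f\|_2^2 .
\end{equation}
It follows from Schur's test, because $\int(|\xi|^2+|\eta|^2)^{-1}|\eta|^{-1}d\eta=\pi^2|\xi|^{-1}$.

\begin{lemma}\label{L2}
If $\|U_0\|_2\le E$, every truncated solution satisfies
\[
\int_0^\infty h^2\,dt\le C(1+E^2)\|U_0\|_2^2,\qquad\int_0^\infty\ell^2\,dt\le C(E).
\]
\end{lemma}

\begin{proof}
Integrate \eqref{Q} in $\xi$. The first term on the right integrates to zero. Next,
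\[
\|\nabla J^{-2}\te\|_4\lesssim\|\nabla J^{-1}\te\|_2\le(Eh)^{1/2},
\]
and $\|\nabla z\|_2\le h$. Therefore
\[
\Big|\int F_v\cdot\nabla J^{-2}\te\,dx\Big|\lesssim\|z\|_4\|\nabla z\|_2(Eh)^{1/2}\lesssim E\|\nabla z\|_2\,h .
\]
For the last term, write $\te=J^{-2}\te-\Delta J^{-2}\te$ and $\psi=J^{-2}\dv v$. Note that $\|\psi\|_{W^{1,4}}\lesssim\|v\|_4$. Integrating by parts in the second piece, we find
\[
\Big|\int F_\te\,\psi\,dx\Big|\le\|u\|_4\big(\|\nabla J^{-2}\te\|_2\|\psi\|_4+\|\Delta J^{-2}\te\|_2\|\nabla\psi\|_4\big)\lesssim E\|\nabla z\|_2\,h .
\]
Thus $\frac d{dt}\int Q\,d\xi+\frac14h^2\le CE^2\|\nabla z\|_2^2$, and \eqref{energy} gives the first bound.

By \eqref{Duh}, \eqref{Schur}, \eqref{Flow} and Minkowski's inequality,
\[
\|\ell\|_{L^2(r,t)}\le CE+C\big(\|\ell\|_{L^2(r,t)}+\|h\|_{L^2(r,t)}\big)\|h\|_{L^2(r,t)} .
\]
Hence $\|\ell\|_{L^2(I)}\lesssim1+E$ on every interval $I$ with $C\|h\|_{L^2(I)}\le\frac12$. By the first bound, $[0,\infty)$ is the union of at most $C(E)$ such intervals.
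\end{proof}

\subsection{The difference of two solutions}
At this regularity $\nabla u$ need not lie in $L^1_tL^\infty_x$. The next lemma provides a substitute.

\begin{lemma}\label{L3}
Every finite-energy solution satisfies, for $4\le p<\infty$ and $0\le t\le1$,
\[
\int_0^t\|\nabla u\|_p\,d\tau\le C\sqrt p\,\|u_0\|_2+Cp\int_0^t\|z\|_{H^1}^2\,d\tau ,
\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
We have $\|\nabla e^{t\Delta}f\|_p\le Ct^{-1/2+1/p}\|\nabla e^{t\Delta/2}f\|_2$ and $\int_0^1t^{1/p}|\xi|^2e^{-t|\xi|^2}dt\le C\jx^{-2/p}$, uniformly in $p$. The Cauchy--Schwarz inequality gives
\[
\int_0^1\|\nabla e^{t\Delta}f\|_p\,dt\le C\Big(\int_0^1t^{-1+1/p}dt\Big)^{1/2}\|f\|_{H^{-1/p}}=C\sqrt p\,\|f\|_{H^{-1/p}} .
\]
Let $\frac1q=\frac12-\frac1{4p}$. The Hausdorff--Young and H\"older inequalities show that
\[
\|\psi\|_q\le\|\jx^{-1/p}\|_{4p}\|\psi\|_{H^{1/p}}\le C\|\psi\|_{H^{1/p}} .
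\]
By duality, $\|F_u\|_{H^{-1/p}}\le C\|z\|_{4p}\|\nabla z\|_2\le C\sqrt p\,\|z\|_{H^1}^2$. The claim now follows from Duhamel's formula for $u$.
\end{proof}

\begin{lemma}\label{L4}
Let $U_1,U_2$ be finite-energy solutions with $\|U_i(0)\|_2\le E$. Set
\[
(\tilde u,\tilde v,\tilde\te)=U_1-U_2,\qquad\phi=J^{-2}\tilde\te,\qquad w=\tilde v-\nabla\phi,\qquad q=(\tilde u,w),
\]
and define
\[
Y(t)=\|q(t)\|_2^2+\|\phi(t)\|_{H^1}^2+\int_0^t\|\nabla q\|_2^2\,d\tau,\qquad b^2=1+\|z_1\|_{H^1}^2+\|z_2\|_{H^1}^2 .
\]
Then, for $4\le p<\infty$ and $0\le t\le1$,
\begin{equation}\label{Yud}
Y(t)^{2/p}\le Y(0)^{2/p}+C(E)\Big(\int_0^tb^2\,d\tau+p^{-1/2}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Constants in this proof may depend on $E$, but not on $p$. The operator $\cR=\nabla J^{-2}\dv$ is symmetric and bounded on every $H^k$. Since $\Delta\tilde v+\nabla\tilde\te=\Delta w+\nabla\phi$, we have, with $\tilde F=F(U_1)-F(U_2)$,
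\begin{gather*}
\tilde u_t-\Delta\tilde u=\tilde F_u,\qquad \tilde\te_t=\dv(\tilde v-u_1\tilde\te-\tilde u\te_2),\\
w_t-\Delta w=\tilde F_v+\nabla\phi-\cR(\tilde v-u_1\tilde\te-\tilde u\te_2).
\end{gather*}
Locally in time, $q\in L^2H^1\cap L^4L^4$ and $q_t\in L^2H^{-1}+L^{4/3}L^{4/3}$, while $\phi\in L^\infty H^2$ and $\tilde\te_t\in L^2H^{-2}$. We may therefore test these equations with $\tilde u$, $\phi$ and $w$. For $y=\|q\|_2^2+\|\phi\|_{H^1}^2$ this gives $\frac12y'+\|\nabla q\|_2^2=\sum_{k=1}^6I_k$, where
\begin{align*}
I_1&=\int(\nabla\phi-\cR\tilde v)\cdot w-\tilde v\cdot\nabla\phi,& I_2&=\int\tilde F_z\cdot q,& I_3&=\int\tilde\te\,u_1\cdot\cR w,\\
I_4&=\int\te_2\,\tilde u\cdot\cR w,& I_5&=\int\tilde\te\,u_1\cdot\nabla\phi,& I_6&=\int\te_2\,\tilde u\cdot\nabla\phi .
\end{align*}
Let $\Pi=\|\nabla\phi\|_{2p/(p-1)}$. Since $\|\nabla\phi\|_4\lesssim\|\tilde\te\|_2\lesssim1$ and $y\lesssim1$,
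\begin{equation}\label{Pi}
\Pi^2\le\|\nabla\phi\|_2^{2-4/p}\|\nabla\phi\|_4^{4/p}\lesssim y^{1-2/p},\qquad y\lesssim y^{1-2/p}.
\end{equation}
For $f,g\in H^1$ we also have
\begin{equation}\label{tri}
\int\big(|f||\nabla g|+|\nabla f||g|\big)|\nabla\phi|\le\big(\|f\|_{2p}\|\nabla g\|_2+\|\nabla f\|_2\|g\|_{2p}\big)\Pi\lesssim\sqrt p\,\|f\|_{H^1}\|g\|_{H^1}\Pi .
\end{equation}

Clearly $|I_1|\lesssim y$. In $I_2$ the projection $\mathbb P$ can be dropped. Every term of $\tilde F_z$ is then a product of components of the form $z_i\,\partial\tilde z$ or $\tilde z\,\partial z_i$, where $\tilde z=q+(0,\nabla\phi)$. The terms with $q$ are bounded by $\|z_i\|_4\|\nabla q\|_2\|q\|_4+\|\nabla z_i\|_2\|q\|_4^2$. In the terms with $\nabla\phi$ we move any further derivative off $\nabla\phi$ and use \eqref{tri}. Thus
\[
|I_2|\lesssim b^{1/2}\|q\|_2^{1/2}\|\nabla q\|_2^{3/2}+b\|q\|_2\|\nabla q\|_2+\sqrt p\,b\|q\|_{H^1}\Pi .
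\]
In $I_3$ and $I_5$ we write $\tilde\te=\phi-\Delta\phi$ and integrate by parts. Using $\dv u_1=0$ in $I_5$, we get
\begin{align*}
|I_3|&=\Big|\int\phi\,u_1\cdot\cR w+\nabla\phi\cdot\nabla(u_1\cdot\cR w)\Big|\lesssim b\,y^{1/2}\|q\|_{H^1}+\sqrt p\,b\|q\|_{H^1}\Pi,\\
|I_5|&=\Big|\sum_{j}\int\partial_j\phi\;\partial_ju_1\cdot\nabla\phi\Big|\le\|\nabla u_1\|_p\,\Pi^2 .
\end{align*}
Finally,
\[
|I_4|\le\|\te_2\|_2\|\tilde u\|_4\|\cR w\|_4\lesssim\|q\|_2\|\nabla q\|_2,\qquad
|I_6|\le\|\te_2\|_2\|\tilde u\|_{2p}\Pi\lesssim\sqrt p\,\|q\|_{H^1}\Pi .
\]
Young's inequality and \eqref{Pi} lead to
\[
Y'=y'+\|\nabla q\|_2^2\le C\big(pb^2+\|\nabla u_1\|_p\big)Y^{1-2/p}.
\]
Hence $\frac d{dt}(Y+\delta)^{2/p}\le C(b^2+p^{-1}\|\nabla u_1\|_p)$ for every $\delta>0$. Integrate, apply Lemma~\ref{L3}, and let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P1}]
\emph{Uniqueness.} Suppose that $Y(0)=0$ in Lemma~\ref{L4}, and choose $t_0\in(0,1]$ with $C(E)\int_0^{t_0}b^2\le\frac14$. For all large $p$, \eqref{Yud} gives $Y\le2^{-p/2}$ on $[0,t_0]$. So $U_1=U_2$ on this interval. By continuity in time, the argument can be restarted at the end of any interval of coincidence.

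\emph{Existence.} The truncated solutions $U^n$ satisfy \eqref{energy}, so $\partial_tU^n$ is bounded in $L^2(0,T;H^{-3})$. By the Arzel\`a--Ascoli and Aubin--Lions theorems, along a subsequence,
\begin{equation}\label{conv}
U^n\to U\text{ in }C([0,T];L^2_{\rm weak}),\quad\nabla z^n\rightharpoonup\nabla z\text{ in }L^2(0,T;L^2),\quad z^n\to z\text{ in }L^2(0,T;L^2_{\rm loc})
\end{equation}
for all $T$. Each nonlinear term is the product of a component of $z^n$ and a weakly convergent factor, so $U$ is a finite-energy solution. The bounds of Lemma~\ref{L2} pass to the limit by lower semicontinuity. By uniqueness we may take $U(r)$ as initial datum, which gives \eqref{tail0}. Together with \eqref{energy}, this proves \eqref{bound} and \eqref{decay} for $s=0$.

\emph{Decay.} By \eqref{Flow} and Lemma~\ref{L2}, $P_1F\in L^1(0,\infty;L^2)$. Dominated convergence in \eqref{Duh} shows that $\|P_1U(t)\|_2\to0$. Moreover $\|(1-P_1)U\|_2^2\le2h^2$ is integrable in time. Since $\|U(t)\|_2$ is nonincreasing, it tends to zero.

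\emph{Stability.} Now let $U^n$ be the solutions with data $U_0^n\to U_0$ in $L^2$. By the same compactness and by uniqueness, \eqref{conv} holds for the whole sequence. If $t_n\to t$, then $U^n(t_n)\rightharpoonup U(t)$, and \eqref{energy} gives
\[
\limsup_n\|U^n(t_n)\|_2^2\le\|U_0\|_2^2-2\int_0^t\|\nabla z\|_2^2\,d\tau=\|U(t)\|_2^2 .
\]
Hence $U^n\to U$ in $C([0,T];L^2)$ for every $T$. For $t\ge T$ we have $\|U^n(t)-U(t)\|_2\le\|U^n(T)\|_2+\|U(T)\|_2$. The right side tends to $2\|U(T)\|_2$, which is small for large $T$.
\end{proof}

\section{Higher regularity: $s>0$}\label{S3}
We use general Fourier weights, since they also give continuity in $H^s$. Let $k\ge1$. A \emph{weight of order $k$} is a nondecreasing function $m:(0,\infty)\to(0,\infty)$ such that $\rho^{-k}m(\rho)$ is nonincreasing. We write $m(\xi)$ for $m(|\xi|)$. The definition implies
\begin{equation}\label{m}
m(2\rho)\le2^km(\rho),\qquad 0\le m(\rho_2)^2-m(\rho_1)^2\le2k\,m(\rho_2)^2\,\frac{\rho_2-\rho_1}{\rho_2}\quad(\rho_1\le\rho_2).
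\end{equation}
For a truncated solution, let $a,G,W$ be as in \eqref{aGW}, and set
\[
X=\int m^2Q\,d\xi\simeq\|m\hat U\|_2^2,\qquad D=\int m^2\sD\,d\xi,\qquad V=\big\||\xi|^{2-\sigma}m\hat u\big\|_{L^2(|\xi|>1)} .
\]

\begin{lemma}\label{L5}
Let $0<\sigma\le1$ and let $m$ have order $k$. Every truncated solution satisfies
\begin{equation}\label{Fz}
\|m\hat F_z\|_2\le C_k\,aD^{1/2},
\end{equation}
\begin{equation}\label{XD}
X'+\tfrac14D\le C_k(a^2+h^2+G)X+C_{k,\sigma}\|\Lam^\sigma\te\|_2\,X^{1/2}V .
\end{equation}
If $k=1$, the last term can be omitted.
\end{lemma}

\begin{proof}
For $\beta<1$ and $f,g\ge0$, we shall use
\begin{equation}\label{para}
\Big\|\int_{|\eta|\le|\xi|/2}f(\zeta)g(\eta)\,d\eta\Big\|_{L^2_\xi}\le C_\beta\big\||\cdot|^{1-\beta}f\big\|_2\,\big\||\cdot|^\beta g\big\|_2 .
\end{equation}
This follows from the Cauchy--Schwarz inequality, because $\int_{|\eta|\le|\xi|/2}|\zeta|^{2\beta-2}|\eta|^{-2\beta}d\eta$ is finite and independent of $\xi$. We multiply \eqref{Q} by $m^2$, integrate, and estimate the right side.

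\emph{Terms containing $F_z$.} Since $|\xi|\le2\max\{|\eta|,|\zeta|\}$, we have $m(\xi)|\eta|\lesssim m(\eta)|\eta|+m(\zeta)|\zeta|$. Now \eqref{F} and Young's inequality give \eqref{Fz}. These terms contribute at most $CaD^{1/2}X^{1/2}$.

\emph{The cross term containing $F_\te$.} Since $|\xi|\jx^{-2}\min\{|\xi|,|\eta|\}\lesssim\omega(\eta)$, this term is at most
\[
CX^{1/2}\Big\|m(\xi)\int|\hat u(\zeta)|\,\omega(\eta)|\hat\te(\eta)|\,d\eta\Big\|_{L^2_\xi}.
\]
Where $|\eta|>|\xi|/2$, we use $m(\xi)\lesssim m(\eta)$ and Young's inequality. Elsewhere we use $m(\xi)\lesssim m(\zeta)$ and \eqref{para} with $\beta=0$. The result is $C(a+h)D^{1/2}X^{1/2}$.

\emph{The transport term $\mathcal T=\re\int m^2\hat F_\te\overline{\hat\te}\,d\xi$.} Because $u$ is real and divergence free, the kernel $\re\big(i\eta\cdot\hat u(\zeta)\,\hat\te(\eta)\overline{\hat\te(\xi)}\big)$ changes sign when $\xi$ and $\eta$ are exchanged. We symmetrize and use \eqref{m}. With $f=m|\hat\te|$ and $g=|\cdot||\hat u|$, this gives
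\[
|\mathcal T|\lesssim\iint_{|\eta|\le|\xi|}\frac{m(\xi)|\eta|}{|\xi|}\,g(\zeta)|\hat\te(\eta)|f(\xi)\,d\eta\,d\xi .
\]
If $k=1$, or if $|\eta|>|\xi|/2$, then $m(\xi)|\eta|/|\xi|\lesssim m(\eta)$. In the remaining region $|\zeta|\simeq|\xi|$. Thus $|\mathcal T|\lesssim\mathcal T_1+\mathcal T_2$, where
\[
\mathcal T_1=\int(g*f)f\,d\xi,\qquad\mathcal T_2=\iint_{|\eta|\le|\xi|/2}m(\zeta)|\hat u(\zeta)|\,|\eta||\hat\te(\eta)|\,f(\xi)\,d\eta\,d\xi ,
\]
and $\mathcal T_2$ is absent when $k=1$.

Let the subscripts $L$ and $H$ denote restriction to $\{|\xi|\le1\}$ and to $\{|\xi|>1\}$. Young's inequality gives
\[
\mathcal T_1\le\|g_H\|_1\|f\|_2^2+2\|g_L\|_1\|f_H\|_2\|f\|_2+\|g_L\|_2\|f_L\|_{4/3}^2 .
\]
Here $\|g_H\|_1=G$, $\|g_L\|_1\lesssim\|g_L\|_2\le h$ and $\|f_H\|_2+\||\xi|f_L\|_2\lesssim D^{1/2}$. Splitting at a radius $R$ gives
\[
\|f_L\|_{4/3}\lesssim R^{1/2}\|f_L\|_2+R^{-1/2}\||\xi|f_L\|_2 .
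\]
Optimizing in $R$, we get $\|f_L\|_{4/3}^2\lesssim X^{1/2}D^{1/2}$. Hence $\mathcal T_1\lesssim GX+hX^{1/2}D^{1/2}$.

In $\mathcal T_2$, the region $|\eta|\le1$ contributes at most $ChD^{1/2}X^{1/2}$, by \eqref{para} with $\beta=0$. If $|\eta|>1$, then $|\zeta|\ge|\eta|>1$. So this region contributes at most $CV\|\Lam^\sigma\te\|_2X^{1/2}$, by \eqref{para} with $\beta=\sigma-1$.

It remains to use $C(a+h)X^{1/2}D^{1/2}\le\frac14D+C'(a^2+h^2)X$.
\end{proof}

The next proposition is what replaces the smallness assumption.

\begin{proposition}\label{P2}
Let $0<\sigma\le1$ and $\|U_0\|_{H^\sigma}\le M$. Every truncated solution satisfies
\[
\sup_{t\ge0}\|U(t)\|_{H^\sigma}+\int_0^\infty(a^2+h^2+G)\,dt\le C(\sigma,M).
\]
\end{proposition}

\begin{proof}
Take $m=|\xi|^\sigma$, which has order $1$, and put $Z=e+X$. By Lemma~\ref{L5},
\[
(\log Z)'+\frac D{4Z}\le C_1(a^2+h^2+G).
\]
By \eqref{F}, we have $\partial_t|\hat u|+|\xi|^2|\hat u|\lesssim|\xi|(|\hat z|*|\hat z|)$ almost everywhere. Dividing by $|\xi|$ and integrating over $\{|\xi|>1\}$, we obtain $W'+G\le Ca^2$. Therefore the locally Lipschitz function $\Psi:=\log Z+(C_1+1)W\ge1$ satisfies
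\begin{equation}\label{Psi}
\Psi'+\frac D{4Z}+G+a^2\le C_2(a^2+h^2).
\end{equation}
For any $N\ge1$, split the integral defining $a$ at $|\xi|=1$ and $|\xi|=N$. The Cauchy--Schwarz inequality gives
\[
a\le\ell+(2\pi\log N)^{1/2}h+(\pi/\sigma)^{1/2}N^{-\sigma}D^{1/2}.
\]
At each time choose $N$ so that $N^{2\sigma}=LZ$, where $L=L(\sigma)\ge1$ is large. Then
\[
C_2a^2\le C_\sigma(\ell^2+h^2\log Z)+\frac D{4Z}.
\]
Inserting this in \eqref{Psi}, we arrive at
\[
\Psi'+G+a^2\le C_\sigma(\ell^2+h^2)\Psi .
\]
By Lemma~\ref{L2}, $\int_0^\infty(\ell^2+h^2)\,dt\le C(M)$. Also $W(0)\le C_\sigma\|u_0\|_{H^\sigma}$, so $\Psi(0)\le C(\sigma,M)$. Gr\"onwall's inequality bounds $\sup_t\Psi$ and $\int_0^\infty(G+a^2)\,dt$, and \eqref{energy} bounds the $L^2$ norm.
\end{proof}

\begin{proposition}\label{P3}
Let $0<\sigma\le1$ and $\|U_0\|_{H^\sigma}\le M$. Let $m$ be a weight of order $k$ with $m\hat U_0\in L^2$. Then the finite-energy solution satisfies
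\[
\sup_{t\ge0}\|m\hat U(t)\|_2^2+\int_0^\infty\!\!\int m^2\sD\,d\xi\,dt\le C(k,\sigma,M)\|m\hat U_0\|_2^2 .
\]
\end{proposition}

\begin{proof}
By \eqref{conv} and lower semicontinuity, it suffices to treat truncated solutions. For $r<t$ put
\[
S=\sup_{[r,t]}X+\int_r^tD\,d\tau,\qquad\gamma=\int_r^t(a^2+h^2+G)\,d\tau .
\]
The function $\sup_{\rho\ge1}\rho^{2-\sigma}e^{-\tau\rho^2}\le C\tau^{-1+\sigma/2}e^{-\tau/2}$ is integrable on $(0,\infty)$. Hence Duhamel's formula for $u$ and \eqref{Fz} give
\[
\int_r^tV\,d\tau\le C\Big(\|m\hat u(r)\|_2+\int_r^t\|m\hat F_u\|_2\,d\tau\Big)\le C\big(X(r)^{1/2}+\gamma^{1/2}S^{1/2}\big).
\]
We integrate \eqref{XD} and bound $\|\Lam^\sigma\te\|_2$ by Proposition~\ref{P2}. This yields
\[
S\le CX(r)+CX(r)^{1/2}S^{1/2}+C(\gamma+\gamma^{1/2})S,\qquad C=C(k,\sigma,M).
\]
So $S\le C'X(r)$ whenever $\gamma\le\gamma_0(k,\sigma,M)$. By Proposition~\ref{P2}, $[0,\infty)$ can be divided into at most $C(k,\sigma,M)$ intervals on which $\gamma\le\gamma_0$. Iterating over them finishes the proof.
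\end{proof}

\subsection{Proof of Theorem~\ref{T1}}
By Proposition~\ref{P1}, we may assume that $s>0$. That proposition also gives uniqueness and $\|U(t)\|_2\to0$.

\medskip\noindent\emph{Step 1: uniform bounds.}
Put $A(t)=\|\Lam^sU(t)\|_2^2$. Proposition~\ref{P3} with $m=|\xi|^\sigma$ shows that $\|U(r)\|_{H^\sigma}\le C(\sigma,M)$ for all $r$. We apply it again with $m=|\xi|^s$, first from time $0$ and then, by uniqueness, from time $r$. This gives
\begin{equation}\label{mono}
\sup_{t\ge r}A(t)+\int_r^\infty\cD_s\,dt\le C_0A(r)\qquad\text{for all }r\ge0,
\end{equation}
with $C_0=C_0(s,\sigma,M)$. Since $\|\nabla z\|_{H^s}^2+\|\nabla\te\|_{H^{s-1}}^2\simeq\cD_0+\cD_s$, estimates \eqref{mono}, \eqref{tail0} and \eqref{energy} imply \eqref{bound}.

\medskip\noindent\emph{Step 2: continuity and stability.}
Let $U_0^n\to U_0$ in $H^s$. The set $\mathcal K=\{U_0\}\cup\{U_0^n\}_n$ is compact in $H^s$. So there are $\rho_j\ge2^j$ such that
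\[
\big\|\min\{1,|\xi|/\rho_j\}\,|\xi|^s\hat U_*\big\|_2\le2^{-j}\qquad\text{for all }U_*\in\mathcal K .
\]
The function $\mu(\rho)=1+\sum_{j\ge1}\min\{1,\rho/\rho_j\}$ is concave, increasing and unbounded. Thus $m=\rho^s\mu(\rho)$ is a weight of order $s+1$, and $\|m\hat U_*\|_2$ is bounded on $\mathcal K$. By Proposition~\ref{P3}, all solutions with data in $\mathcal K$ satisfy
\[
\sup_{t\ge0}\|(1-P_N)U(t)\|_{H^s}\le C/\mu(N)\qquad(N\ge1).
\]
The right side tends to zero as $N\to\infty$. So continuity in time and statement (iii) follow from their $L^2$ versions in Proposition~\ref{P1}.

\medskip\noindent\emph{Step 3: temporal decay.}
For $0<\rho\le1$ we have $A\le\rho^{2s}\|U\|_2^2+2\rho^{-2}\cD_s$. Fix $t>0$, and let $r\ge t/2$ and $\tau>0$. Using both parts of \eqref{mono}, we get
\[
A(r+\tau)\le\frac{C_0}\tau\int_r^{r+\tau}A\le C_0\rho^{2s}\|U(t/2)\|_2^2+\frac{2C_0^2}{\rho^2\tau}A(r).
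\]
Put $\tau_*=2^{s+2}C_0^2$. For $\tau\ge\tau_*$, the choice $\rho^2=\tau_*/\tau$ gives
\begin{equation}\label{step}
A(r+\tau)\le C\tau^{-s}\|U(t/2)\|_2^2+2^{-s-1}A(r).
\end{equation}
Let $n=\lfloor t/(4\tau_*)\rfloor$ and $\tau_j=\tau_*+2^{-j-3}t$ for $0\le j<n$. Then $\sum_j\tau_j\le t/2$. We apply \eqref{step} repeatedly, going backwards from time $t$ by the steps $\tau_0,\tau_1,\dots$, and find
\[
A(t)\le C\|U(t/2)\|_2^2\sum_{j<n}2^{-(s+1)j}(2^{-j-3}t)^{-s}+2^{-n}C_0A(0).
\]
This is at most $Ct^{-s}\|U(t/2)\|_2^2+Ce^{-ct}A(0)$. The integral in \eqref{decay} is at most $C_0A(t)$ by \eqref{mono}. Thus \eqref{decay} holds. The last assertion in (ii) follows from it, together with \eqref{bound} for $t\le1$. \qed

\subsection{Proof of Corollary~\ref{C1}}
By \eqref{decay} it suffices to treat $s=0$. Constants may now depend on the solution. Let $y_j=\|U(2^j)\|_2$, which tends to zero. For large $k$ put $T=2^k$ and $\rho=LT^{-1/2}\le1$, where $L$ is a constant to be fixed. By \eqref{energy} and \eqref{tail0},
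\[
y_{k+1}^2\le\frac1T\int_T^{2T}\big(\|P_\rho U\|_2^2+2\rho^{-2}h^2\big)dt\le\sup_{t\le2T}\|P_\rho U(t)\|_2^2+\frac C{L^2}\,y_k^2 .
\]
Fix $L$ so that $C/L^2\le\frac1{16}$. By \eqref{Duh} and \eqref{Flow}, for $t\le2T$,
\[
\|P_\rho U(t)\|_2\lesssim\rho^\alpha+\rho\int_0^{2T}\|U\|_2\,h\,d\tau .
\]
By \eqref{tail0}, the integral over $[2^j,2^{j+1}]$ is at most $C2^{j/2}y_j^2$. Hence
\begin{equation}\label{rec}
y_{k+1}\le\tfrac14y_k+C2^{-k\alpha/2}+C\sum_{j=0}^k2^{(j-k)/2}y_j^2 .
\end{equation}
Let $\beta=\min\{\alpha,\frac34\}$ and $M_k=\max_{j\le k}2^{j\beta/2}y_j$. Then \eqref{rec} gives
\[
2^{(k+1)\beta/2}y_{k+1}\le C+\Big(\frac{\sqrt2}4+C\sum_{j=0}^k2^{(j-k)/8}y_j\Big)M_k .
\]
The bracket is at most $\frac12$ for large $k$, so $M_k$ is bounded. This settles the case $\alpha\le\frac34$. If $\alpha>\frac34$, it shows that $\sum_j2^{j/2}y_j^2<\infty$. Then \eqref{rec} becomes $y_{k+1}\le\frac14y_k+C2^{-k\alpha/2}$, and again $y_k\lesssim2^{-k\alpha/2}$. The statement about $L^q$ data follows from the Hausdorff--Young and H\"older inequalities. \qed

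\section{Sharpness of the condition $\sigma>0$}\label{S4}
If $v_0=0$ and $\te_0=0$, the solution is $(\bar u,0,0)$, where $\bar u$ solves the Navier--Stokes equations. We first show that small energy does not limit the deformation produced by such a flow.

\begin{lemma}\label{L6}
There is $\ep_*>0$ with the following property. For $0<\ep\le\ep_*$ and $T,\Gamma_0>0$, there is a divergence-free $\bar u_0\in\bigcap_mH^m$ with $\|\bar u_0\|_2\le\ep/2$ such that the flow map $\Phi_t$ of $\bar u$ satisfies
\[
\Phi_T(0)=0,\qquad\nabla\Phi_T(0)=\operatorname{diag}(e^\Gamma,e^{-\Gamma})\quad\text{with }\Gamma\ge\Gamma_0 .
\]
\end{lemma}

\begin{proof}
For large $N$, let $\bar u_0=(\partial_2\psi,-\partial_1\psi)$, where
\[
\hat\psi=-\frac{\ep}{2\sqrt{\log N}}\,\frac{\xi_1\xi_2}{|\xi|^4}\,\mathbf 1_{1<|\xi|<N}.
\]
Then $\|\bar u_0\|_2^2=\pi\ep^2/16\le\ep^2/4$. By Theorem~\ref{T1}, $\bar u$ is continuous in time with values in every $H^m$. The function $\psi$ is real and odd in each variable. By uniqueness, $\bar u$ is invariant under the reflections in both axes. Thus $\bar u(t,0)=0$, and $\nabla\bar u(t,0)$ is diagonal and trace free. So $\nabla\Phi_T(0)$ has the stated form, with $\Gamma=\int_0^T\partial_1\bar u_1(t,0)\,dt$.

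The heat flow $e^{t\Delta}\bar u_0$ contributes to $\Gamma$ the amount
\[
\frac{\ep}{4\pi\sqrt{\log N}}\int_{1<|\xi|<N}\frac{\xi_1^2\xi_2^2}{|\xi|^6}\big(1-e^{-T|\xi|^2}\big)d\xi\ge\frac\ep{16}(1-e^{-T})\sqrt{\log N}.
\]
By \eqref{F}, the Duhamel term contributes, in absolute value, at most
\[
C\int_0^T\!\!\int|\xi|^{-1}|\hat F_u|\,d\xi\,dt\le C\int_0^Ta^2\,dt .
\]
Finally, \eqref{Schur}, the bound $\|F_u\|_2\lesssim a\|\nabla\bar u\|_2$ and \eqref{energy} give $\|a\|_{L^2(0,T)}\le C\ep+C\ep\|a\|_{L^2(0,T)}$. For small $\ep_*$ this yields $\|a\|_{L^2(0,T)}\le2C\ep$, uniformly in $N$. Hence $\Gamma\to\infty$ as $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $\beta=\frac12\min\{s,1\}$, and let $C_*$ be the constant in \eqref{Yud} for $E=1$. We may decrease $\ep$. Choose $\ep\le\min\{\ep_*,1\}$ and $T\in(0,1]$ so small that
\begin{equation}\label{small}
C_*(3T+\ep^2)<e^{-1-\beta/2}-e^{-1-\beta}.
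\end{equation}
Take $\bar u$ from Lemma~\ref{L6}, with $\Gamma$ so large that $(e^\Gamma/8)^s>16K$. Let $\varphi_t$ be the second component of $\Phi_t^{-1}$, so that $\partial_2\varphi_T(0)=e^\Gamma$. Fix $\chi\in C_c^\infty$ with $\|\chi\|_2=1$, supported so close to the origin that $\partial_2\varphi_T\ge e^\Gamma/2$ on $\Phi_T(\operatorname{supp}\chi)$.

Only the parameter $\lambda\to\infty$ varies from now on. Put $\kappa=\lambda^{-\beta}$ and
\[
U_0=\big(\bar u_0,\,0,\,\kappa\chi\cos(\lambda x_2)\big).
\]
Since $\kappa\to0$ and $\kappa\lambda^s\to\infty$, for large $\lambda$ we have
\begin{equation}\label{data}
\|U_0\|_2\le\ep,\qquad\|U_0\|_{H^s}\le2\kappa\lambda^s .
\end{equation}

We apply Lemma~\ref{L4} with $U_1=U$ and $U_2=(\bar u,0,0)$. Here $Y(0)\le2\|\te_0\|_{H^{-1}}^2\le C\lambda^{-2-2\beta}$, and $\int_0^Tb^2\le3T+\ep^2$ by \eqref{energy}. Take $p=4\log\lambda$. Then $\limsup_{\lambda\to\infty}Y(0)^{2/p}\le e^{-1-\beta}$. By \eqref{Yud} and \eqref{small}, $Y^{2/p}\le e^{-1-\beta/2}$ on $[0,T]$ for large $\lambda$. In other words,
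\begin{equation}\label{Ysmall}
\sup_{[0,T]}Y\le\lambda^{-2-\beta}.
\end{equation}

Since $\dv v=\dv w+\phi-\te$, the temperature solves $\te_t+u\cdot\nabla\te+\te=\dv w+\phi$. We compare it with
\[
\Theta(t)=\kappa e^{-t}(\chi\circ\Phi_t^{-1})\cos(\lambda\varphi_t),
\]
which solves $\Theta_t+\bar u\cdot\nabla\Theta+\Theta=0$ with the same initial value. The difference $\vartheta=\te-\Theta$ satisfies
\[
\vartheta_t+u\cdot\nabla\vartheta+\vartheta=\dv w+\phi-(u-\bar u)\cdot\nabla\Theta .
\]
As $\|\nabla\Theta\|_\infty\le C\kappa\lambda$ on $[0,T]$, the $L^2$ estimate and \eqref{Ysmall} give
\begin{equation}\label{err}
\|\vartheta(T)\|_2\le C\lambda^{-1-\beta/2}(1+\kappa\lambda)=o(\kappa).
\end{equation}

The flow preserves area, so $\|\Theta(T)\|_2=\kappa e^{-T}(2^{-1/2}+o(1))$. Moreover, $\Theta(T)=\partial_2H+O(\kappa/\lambda)$ in $L^2$, where
\[
H=\kappa e^{-T}\,\frac{(\chi\circ\Phi_T^{-1})\sin(\lambda\varphi_T)}{\lambda\,\partial_2\varphi_T},\qquad\|H\|_2\le\frac{2\kappa e^{-T}}{\lambda e^\Gamma}.
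\]
For $\rho=\lambda e^\Gamma/8$ it follows that $\|P_\rho\Theta(T)\|_2\le\kappa e^{-T}(\frac14+o(1))$. Together with \eqref{err}, this gives
\[
\|(1-P_\rho)\te(T)\|_2\ge\kappa e^{-T}\big(2^{-1/2}-\tfrac14-o(1)\big)\ge\kappa/8
\]
for large $\lambda$. By \eqref{data}, we conclude that
\[
\|\te(T)\|_{H^s}\ge\frac{\rho^s\kappa}8\ge\frac{(e^\Gamma/8)^s}{16}\,\|U_0\|_{H^s}>K\|U_0\|_{H^s}.\qedhere
\]
\end{proof}

\appendix
\section{The energy equality}\label{app}
Let $U$ be a finite-energy solution. On bounded time intervals, $z\in L^2H^1\cap L^4L^4$ and $z_t\in L^2H^{-1}+L^{4/3}L^{4/3}$. Mollifying in space, we may therefore test the velocity equations with $z$. Since $\int F_z\cdot z\,dx=0$ for $z\in H^1$ with $\dv u=0$, we obtain
\begin{equation}\label{A1}
\|z(t)\|_2^2+2\int_r^t\|\nabla z\|_2^2\,d\tau=\|z(r)\|_2^2-2\int_r^t\!\!\int\te\,\dv v\,dx\,d\tau .
\end{equation}

Let a subscript $\delta$ denote spatial mollification. We use the DiPerna--Lions commutator lemma in the form of \cite[Lemma 2.3]{Li}: if $u\in L^2(0,T;H^1)$ is divergence free and $\te\in L^2(0,T;L^2)$, then
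\[
r_\delta:=u\cdot\nabla\te_\delta-(\dv(u\te))_\delta\to0\quad\text{in }L^1((0,T)\times\R^2).
\]
We have $\partial_t\te_\delta+u\cdot\nabla\te_\delta=\dv v_\delta+r_\delta$. Define $B_N$ by $B_N(0)=0$ and $B_N'(x)=\max\{-N,\min\{x,N\}\}$. Multiply the equation by $B_N'(\te_\delta)$ and integrate; the transport term vanishes. Letting $\delta\to0$ and then $N\to\infty$, we get
\begin{equation}\label{A2}
\|\te(t)\|_2^2=\|\te(r)\|_2^2+2\int_r^t\!\!\int\te\,\dv v\,dx\,d\tau .
\end{equation}
The sum of \eqref{A1} and \eqref{A2} is \eqref{energy}. In particular $\|U(t)\|_2$ is continuous, so the weakly continuous map $U$ belongs to $C([0,\infty);L^2)$.

\begin{thebibliography}{99}
\bibitem{BL} J. Bourgain and D. Li, \emph{Strong ill-posedness of the incompressible Euler equation in borderline Sobolev spaces}, Invent. Math. 201 (2015), 97--157.
\bibitem{BG} H. Brezis and T. Gallou\"et, \emph{Nonlinear Schr\"odinger evolution equations}, Nonlinear Anal. 4 (1980), 677--681.
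\bibitem{CG} J.-Y. Chemin and I. Gallagher, \emph{On the global wellposedness of the 3-D Navier--Stokes equations with large initial data}, Ann. Sci. \'Ecole Norm. Sup. 39 (2006), 679--698.
\bibitem{DP} R. Danchin and M. Paicu, \emph{Les th\'eor\`emes de Leray et de Fujita--Kato pour le syst\`eme de Boussinesq partiellement visqueux}, Bull. Soc. Math. France 136 (2008), 261--309.
\bibitem{DWY} B.-Q. Dong, J. Wu and Z. Ye, \emph{Global regularity for a 2D tropical climate model with fractional dissipation}, J. Nonlinear Sci. 29 (2019), 511--550.
\bibitem{FMP} D. Frierson, A. Majda and O. Pauluis, \emph{Large scale dynamics of precipitation fronts in the tropical atmosphere: a novel relaxation limit}, Commun. Math. Sci. 2 (2004), 591--626.
\bibitem{He} L. He, \emph{Smoothing estimates of 2d incompressible Navier--Stokes equations in bounded domains with applications}, J. Funct. Anal. 262 (2012), 3430--3464.
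\bibitem{IKK} H. In, D. Kim and J. Kim, \emph{Higher-order Sobolev stability and temporal decay estimate for the tropical climate model with small $H^1$ data}, arXiv:2611.10989.
\bibitem{Ka} S. Kawashima, \emph{Systems of a hyperbolic-parabolic composite type, with applications to the equations of magnetohydrodynamics}, Ph.D. thesis, Kyoto University, 1984.
\bibitem{LLT} A. Larios, E. Lunasin and E. S. Titi, \emph{Global well-posedness for the 2D Boussinesq system without heat diffusion and with either anisotropic viscosity or inviscid Voigt-$\alpha$ regularization}, arXiv:1010.5024.
\bibitem{LL} Z. Lei and F. Lin, \emph{Global mild solutions of Navier--Stokes equations}, Comm. Pure Appl. Math. 64 (2011), 1297--1304.
\bibitem{LT} J. Li and E. S. Titi, \emph{Global well-posedness of strong solutions to a tropical climate model}, Discrete Contin. Dyn. Syst. 36 (2016), 4495--4516.
\bibitem{LZY} J. Li, X. Zhai and Z. Yin, \emph{On the global well-posedness of the tropical climate model}, Z. Angew. Math. Mech. 99 (2019).
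\bibitem{Li} P.-L. Lions, \emph{Mathematical Topics in Fluid Mechanics, Vol. 1}, Oxford University Press, 1996.
\bibitem{LZ} Liu and Zhao, MR4969841; result quoted from \cite{IKK}.
\bibitem{Sc} M. E. Schonbek, \emph{$L^2$ decay for weak solutions of the Navier--Stokes equations}, Arch. Rational Mech. Anal. 88 (1985), 209--222.
\bibitem{YeZ} X. Ye and M. Zhu, \emph{Global strong solutions of the 2D tropical climate model with temperature-dependent viscosity}, Z. Angew. Math. Phys. 71 (2020).
\bibitem{YuZ} B. Yuan and Y. Zhang, \emph{Existence and uniqueness of local weak solution of $d$-dimensional tropical climate model without thermal diffusion in inhomogeneous Besov space}, arXiv:2012.13150.
\bibitem{Yu} V. I. Yudovich, \emph{Non-stationary flows of an ideal incompressible fluid}, Zh. Vychisl. Mat. Mat. Fiz. 3 (1963), 1032--1066.
\end{thebibliography}
\end{document}
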